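\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}[1]{S_{#1}(X^2,Y^2)}
\newcommand{\csim}{\stackrel{\mathrm{cyc}}{\thicksim}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\aut}{aut}

\begin{document}
\title[Two Hermitian squares for every BMV coefficient]{Two Hermitian squares give the size\\ of every BMV coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgdorf proved that the coefficient of $t^4$ in $\tr (A+tB)^m$ is the trace of a sum of Hermitian squares in the square roots of the positive semidefinite matrices $A$ and $B$. For most other coefficients no such identity exists. We show that every coefficient lies between two positive multiples of the trace of an explicit sum of two Hermitian squares, with constants depending only on $m$. We also show that equality cannot be restored by allowing non-commutative rational functions: these give no new case, with at most three exceptions up to symmetry.
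\end{abstract}

\maketitle

\section{Introduction}
The conjecture of Bessis, Moussa and Villani (BMV) \cite{bmv} dates from 1975 and was proved by Stahl \cite{sta}. In the equivalent form due to Lieb and Seiringer \cite{ls} it concerns $S_{m,k}(A,B)$, the sum of all words with $m-k$ letters $A$ and $k$ letters $B$. The trace of this sum is the coefficient of $t^k$ in $\tr(A+tB)^m$.

\begin{theorem}[Stahl]\label{stahl}
We have $\tr S_{m,k}(A,B)\geq0$ for all positive semidefinite matrices $A,B$ and all $0\le k\le m$.
\end{theorem}

The algebraic approach to this inequality works in the free algebra $\R\langle X,Y\rangle$, with the involution $*$ that reverses words. Two polynomials are \textit{cyclically equivalent} ($\csim$) if they differ by a sum of commutators. One puts $A=X^2$, $B=Y^2$ and looks for a sum of \textit{Hermitian squares} $\sum g_i^*g_i$ cyclically equivalent to $\s{m,k}$. Throughout we write $n=m-k$.

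Burgdorf \cite{bur} constructed such a sum for $k=4$ and all $m$. Together with the work of H\"agele \cite{hag}, Klep and Schweighofer \cite{ks}, Landweber and Speer \cite{las}, Collins, Dykema and Torres-Ayala \cite{cdt}, and Cafuta, Klep and Povh \cite{ckp}, this gives a complete list. A representation exists if and only if
\begin{equation}\label{list}
n\text{ or }k\text{ lies in }\{0,1,2,4\},\qquad\text{or}\qquad\{n,k\}\in\big\{\{3,8\},\{6,8\}\big\}.
\end{equation}

Theorem \ref{stahl} has since been refined by analytic methods. Hein\"avaara \cite{hei} expressed the coefficients as moments of a positive measure on the plane, and P\u aunescu, R\u adulescu and Thom \cite{prt} extended this to finite von Neumann algebras. Dinh, Le and Vuong \cite{dlv} bounded the coefficients below by their values at a pinched pair, and H\"agele \cite{hag2} proved further lower bounds in special cases. On the other hand, Cha and Lee \cite{cl} showed that $\tr S_{m,k}(A,B)$ can be arbitrarily large compared with $\tr A^nB^k$. We will see that two Hermitian squares give the correct order of magnitude for all $m$ and $k$.

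\begin{definition}\label{gh}
Let $n,k\geq1$. Write $n=2n'+\alpha$ and $k=2k'+\beta$ with $\alpha,\beta\in\{1,2\}$, and set
$$g=X^\alpha\,\s{n'+k',k'}\,Y^\beta .$$
The \textit{Christoffel word}, in which the letters are spread as evenly as possible, is
$$w_{n,k}(A,B)=A^{c_1}B\cdots A^{c_k}B,\qquad c_i=\lfloor in/k\rfloor-\lfloor (i-1)n/k\rfloor .$$
Let $h$ be a word with $h^*h\csim w_{n,k}(X^2,Y^2)$.
\end{definition}

Such a word $h$ exists. Indeed, replacing floors by ceilings reverses the sequence $(c_i)$. It also shifts it cyclically, because with $d=\gcd(n,k)$ we have $\lceil in/k\rceil=\lfloor(in+k-d)/k\rfloor$, and $k-d$ is a multiple of $n$ modulo $k$. So the cyclic word has an axis of symmetry, which passes between letters once all letters are doubled.

By symmetry it suffices to treat $k\leq n$. Our main result reads as follows.

\begin{theorem}\label{main}
For every $m$ there is $C>0$ such that, for $1\leq k\leq m/2$ and all Hermitian matrices $X,Y$ of any common size,
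$$C^{-1}\tr(g^*g+h^*h)\;\leq\;\tr\s{m,k}\;\leq\;C\tr(g^*g+h^*h).$$
Moreover, for every $\eps>0$ there is $C_\eps$, depending only on $m$ and $\eps$, with
$$\big|\tr\s{m,k}-m\tr g^*g\big|\leq\eps\tr g^*g+C_\eps\tr h^*h .$$
\end{theorem}

One would prefer an identity. Outside the list \eqref{list} it cannot consist of polynomials, but Hilbert's 17th problem suggests trying non-commutative rational functions. These are the elements of the free skew field, represented by expressions in $X,Y$ built from scalars, sums, products and inverses \cite{kv}. By \cite{prt} and a theorem of Klep, Scheiderer and Vol\v ci\v c \cite{ksv}, $\s{m,k}+\eps$ is a sum of Hermitian squares and commutators of such functions for every $\eps>0$. Our second result shows that $\eps$ cannot be dropped.

\begin{theorem}\label{rat}
Suppose that \eqref{list} fails and that $\{n,k\}$ is none of $\{6,6\}$, $\{8,8\}$, $\{6,12\}$. Then there is no finite family of non-commutative rational functions $r_i$ such that $\tr\s{m,k}=\sum_i\tr r_i^*r_i$ at all Hermitian matrices in their common domain.
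\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item For $k=4$ and odd $m$, $g^*$ is the first polynomial $f_0$ in Burgdorf's decomposition.
\item The lower bound in Theorem \ref{main} strengthens Theorem \ref{stahl}, but its proof uses that theorem. The other estimates do not.
\end{enumerate}
\end{remark}

Sections 2 and 3 prove Theorem \ref{main}. Sections 4 and 5 prove Theorem \ref{rat}.

\section{Upper bound}
For $k=1$ we have $\tr\s{m,1}=m\tr g^*g=m\tr h^*h$, so let $2\leq k\leq n$. The traces in Theorem \ref{main} are continuous functions of $A=X^2$ and $B=Y^2$. Hence we may assume that $X$ and $Y$ are positive definite. We write $T=\tr S_{m,k}(A,B)$ and denote the Schatten norms by $\|\cdot\|_p$. Constants $C$ depend only on $m$, constants $C_\eps$ also on $\eps$, and both may change from line to line.

In this section words may have positive real exponents. We draw a word as a zigzag path in which $X^x$ rises by $x/n$ and $Y^y$ falls by $y/k$. If the path ends at its starting level, its total rise is called its \textit{size}. Thus the words of $\s{m,k}$ have size $2$, those of $g$ have size $1$, and $z_s:=X^{ns}Y^{ks}$ has size $s$.

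\begin{definition}
For $s>0$ let $\cE_s$ be the finite set of words
\begin{equation}\label{form}
A^{x_1}B^{y_1}\cdots A^{x_r}B^{y_r}
\end{equation}
of size $s$ in which all exponents except possibly $x_1$ and $y_r$ are integers, and whose path lies strictly above the starting level between its ends. Let $e_s$ be the sum of these words.
\end{definition}

The valleys of a word in $\cE_s$ have heights
\begin{equation}\label{valley}
s-2i/n-2i'/k\qquad\text{with integers }i,i'\geq1 .
\end{equation}
In particular $e_s=z_s$ for $s\leq 2/n+2/k$.

\begin{example}
\begin{enumerate}[(a)]
\item For $n=k=3$ we have $e_1=X^3Y^3$, $h=XY^2X^2Y=e_{1/3}e_{1/3}^*e_{1/3}$ and $g=e_1+h$. Here $\s{6,3}\csim 6g^*g-4h^*h$.
\item For $n=k=5$ we have $e_1=X^5Y^5+X^3Y^2X^2Y^3$. The two terms can nearly cancel, so they must not be estimated separately.
\end{enumerate}
\end{example}

We proceed in two steps. First we express $T$ and $g$ through the $e_s$ with $s\leq1$. Then we bound those with $s<1$ by interpolation.

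\begin{lemma}\label{cut}
There is a multiple $J\geq m$ of $nk$ such that the following holds, with $E_j=e_{j/J}$ and $\Lambda(x)=X^{n/J}xY^{k/J}$. The number $J$, the products and the coefficients do not depend on $A,B$.
\begin{enumerate}[\rm(i)]
\item $T-m\|E_J\|_2^2$ is a linear combination of traces of products of at least three factors $E_j$ or $E_j^*$, $j\leq J$, whose indices add up to $2J$.
\item $g-E_J$ is a sum of products of at least two such factors, whose indices add up to $J$.
\item $E_1=X^{n/J}Y^{k/J}$ and $E_{j+1}=\Lambda(E_j+R_j)$, where $R_j$ is a sum of products of at least two factors $E_i$, whose indices add up to $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a cyclic word occurring in $S_{m,k}(A,B)$. As a level $\eta$ runs through the range of its closed path, the total rise above $\eta$ decreases strictly and continuously from $2$ to $0$. Cut the path at all points of the unique level where this rise is $1$. Every piece lies in some $\cE_s$ or $\cE_s^*$, with $s\leq1$ rational.

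Modulo $1$, the first and last exponents of a word in $\cE_s$ depend only on $s$. So if we replace a piece by another element of the same set, we again get a cyclic word of $S_{m,k}(A,B)$, cut according to the same rule. The sequences of pieces which occur therefore form a disjoint union of finitely many Cartesian products of sets $\cE_s$ and $\cE_s^*$.

Let $\aut(w)$ be the number of rotations fixing a cyclic word $w$. Then $w$ occurs $m/\aut(w)$ times in $S_{m,k}$. If it has $\ell$ pieces, it yields $\ell/\aut(w)$ sequences. Hence a Cartesian product with $\ell$ factors contributes to $T$ the trace of the corresponding product of $e_s$ and $e_s^*$, multiplied by $m/\ell$. The terms with $\ell=2$ give $\frac m2\tr(e_1e_1^*+e_1^*e_1)$.

(ii) The words of $g$ are all words \eqref{form} of size $1$ with integer inner exponents, without the condition on the path. Cut them at the starting level and use the same replacement argument. We choose $J$ so that all sizes in (i) and (ii) are multiples of $1/J$.

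(iii) By \eqref{valley}, the valleys of a word in $\cE_{(j+1)/J}$ have heights in $\{1/J,\dots,j/J\}$. This gives $E_1$. For $j\geq1$ remove the initial factor $X^{n/J}$ and the final factor $Y^{k/J}$, and cut at the valleys of height $1/J$. We obtain a product of words from sets $\cE_{j_1/J},\dots,\cE_{j_\ell/J}$ with $\sum j_i=j$. Conversely, such a product arises exactly when the exponents next to each junction are integers. This depends only on $j_1,\dots,j_\ell$, and the term with $\ell=1$ is $E_j$.
\end{proof}

For $1\leq j\leq J$ put $|x|_j=\|x\|_{2J/j}^{2J/j}$. Let $d(x,u)$ be the number of singular values of $x$ greater than $u$. Then
$$|x|_j=2J\int_0^\infty t^{2J-1}d(x,t^j)\,dt,\qquad d(x+x',u+u')\leq d(x,u)+d(x',u').$$

The next lemma is an inequality of Gagliardo--Nirenberg type with an error term. We use Macaev's theorem on triangular truncation \cite[Chapter III]{gk}: for $1<p<\infty$ and real numbers $\alpha_i,\beta_j$, deleting all entries $x_{ij}$ of a matrix with $\alpha_i\leq\beta_j$ increases $\|x\|_p$ at most by a factor depending only on $p$.

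\begin{lemma}\label{gn}
Let $2\leq j<J$ and $x=\Lambda y+z$. Then for every $\eps>0$,
$$|x|_j\leq\eps|\Lambda x|_{j+1}+C_\eps\big(|y|_{j-1}+|z|_j\big).$$
\end{lemma}

\begin{proof}
The map $\Lambda$ is positive definite for the trace inner product. Let $\Pi_\lambda$ be its spectral projection for $(\lambda,\infty)$. If rows refer to an eigenbasis of $A$ and columns to one of $B$, then $\Pi_\lambda$ is a triangular truncation. Hence $1-\Pi_\lambda$ and
\begin{align*}
U_\lambda&=\lambda\Lambda^{-1}\Pi_\lambda=\Pi_\lambda-\int_\lambda^\infty\lambda u^{-2}\Pi_u\,du,\\
V_\lambda&=\lambda^{-1}\Lambda(1-\Pi_\lambda)=\lambda^{-1}\int_0^\lambda(\Pi_u-\Pi_\lambda)\,du
\end{align*}
are bounded for $\|\cdot\|_p$, $1<p<\infty$, by constants depending only on $p$.

For any measurable family $W_t$ of these maps and $1\le i\le J$, Marcinkiewicz's argument gives
\begin{equation}\label{marc}
\int_0^\infty t^{2J-1}d(W_tx,t^i)\,dt\leq C|x|_i .
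\end{equation}
Indeed, let $p=2J/i\geq2$ and $u=t^i$, and split $x$ according to whether its singular values $\sigma$ exceed $u$. Then
$$d(W_tx,u)\leq C\sum_{\sigma>u}(\sigma/u)^{3/2}+C\sum_{\sigma\leq u}(\sigma/u)^{2p},$$
and integration against $u^{p-1}du$ yields \eqref{marc}.

Now $x=\lambda^{-1}U_\lambda\Lambda x+\lambda V_\lambda y+(1-\Pi_\lambda)z$ for every $\lambda$. With $\lambda=Kt$ we get
$$d(x,3t^j)\leq d(U_{Kt}\Lambda x/K,t^{j+1})+d(KV_{Kt}y,t^{j-1})+d((1-\Pi_{Kt})z,t^j).$$
By \eqref{marc}, $|x|_j\leq C(|\Lambda x/K|_{j+1}+|Ky|_{j-1}+|z|_j)$ with $C$ independent of $K$. It remains to take $K$ large.
\end{proof}

We set
$$M_j=\max_{i\leq j}|E_i|_i,\qquad \cN=M_1=\tr\big(A^{n/J}B^{k/J}\big)^J .$$

\begin{lemma}\label{approx}
We have $M_J\leq C(\|g\|_2^2+\cN)$ and, for every $\eps>0$,
$$\big|T-m\|g\|_2^2\big|\leq\eps\|g\|_2^2+C_\eps\cN .$$
\end{lemma}

\begin{proof}
Let $2\leq j<J$. By H\"older's inequality, $|R_j|_j$ and $|E_{j-1}+R_{j-1}|_{j-1}$ are at most $CM_{j-1}$. Lemma \ref{gn} with $x=E_j+R_j$, $y=E_{j-1}+R_{j-1}$ and $z=R_j$ therefore gives
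\begin{equation}\label{step}
M_j\leq\eps M_{j+1}+C_\eps M_{j-1}.
\end{equation}
By induction, $M_j\leq\eps M_{j+1}+C_\eps\cN$ for all $\eps>0$ and $j<J$. For the inductive step, insert $M_{j-1}\leq(2C_\eps)^{-1}M_j+C_\eps'\cN$ into \eqref{step} and move $M_j/2$ to the left.

Write $M=M_{J-1}$. By Lemma \ref{cut}(ii) and H\"older's inequality, $\|g-E_J\|_2^2\leq CM$. So $M_J\leq 2\|g\|_2^2+CM$, and the case $j=J-1$ above yields
$$M\leq\eps\|g\|_2^2+C_\eps\cN\qquad\text{for all }\eps>0 .$$
This proves the first claim. A product in Lemma \ref{cut}(i) has at most one factor of index $J$. Hence $\big|T-m\|g\|_2^2\big|\leq C(\|g\|_2M^{1/2}+M)$, and the second claim follows.
\end{proof}

It remains to replace $\cN$, which involves roots, by $\tr h^*h$. We need two known facts about positive definite $F,G$. First, $\tr(F^{1/j}G^{1/j})^j$ decreases to $\tr\exp(\log F+\log G)$ as $j$ increases \cite{ara}. Second, the weighted geometric mean $F\#_\theta G=F^{1/2}(F^{-1/2}GF^{-1/2})^\theta F^{1/2}$, $0\le\theta\le1$, commutes with congruences and satisfies \cite{hp}
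$$\tr(F\#_\theta G)^k\leq\tr\exp\big(k(1-\theta)\log F+k\theta\log G\big).$$

\begin{lemma}\label{chr}
We have $\cN\leq\tr h^*h\leq M_J$.
\end{lemma}

\begin{proof}
Since $J\geq k$, the left inequality follows from
$$\tr w_{n,k}(A,B)\geq\tr(A^{n/k}B)^k ,$$
which we prove for all $n,k\geq1$ by induction on $k$. Write $n=ck+j$ with $0\leq j<k$. If $j=0$, equality holds. Otherwise put $F=YA^cY$ and $G=YA^{c+1}Y$. We have $c_i=c+1$ for $i=\lceil lk/j\rceil$, $l=1,\dots,j$, and $c_i=c$ for all other $i$. By the observation after Definition \ref{gh}, this gives $\tr w_{n,k}(A,B)=\tr w_{k-j,j}(F,G)$. By induction and the two facts above, the latter is at least
$$\tr\exp\big((k-j)\log F+j\log G\big)\geq\tr(F\#_{j/k}G)^k=\tr(YA^{n/k}Y)^k .$$

For the right inequality recall that $2\leq k\leq n$. The valleys of $w_{n,k}$ have heights in $(-2/n,0]$, and each peak lies $2/k$ above the next valley. Cutting at level $0$ thus gives pieces $z_s$ and $z_s^*$, where $s\leq 2/k\leq1$ is a multiple of $1/J$. For these sizes $z_s=e_s$, and H\"older's inequality applies.
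\end{proof}

Lemmas \ref{approx} and \ref{chr} prove the last assertion of Theorem \ref{main}, and with it the upper bound.

\section{Lower bound}
By Lemmas \ref{approx} and \ref{chr},
$$(m-1)\|g\|_2^2\leq T+C\cN\qquad\text{and}\qquad\tr h^*h\leq C(\|g\|_2^2+\cN).$$
So Theorem \ref{main} is proved once we know that $\cN\leq CT$. We obtain this by applying Theorem \ref{stahl} at every scale of $A$ and $B$.

Let $L=m+1$. For $s,t>0$ put $D=1+sA+tB$ and
$$\tilde A=sD^{-1/2}AD^{-1/2},\quad\tilde B=tD^{-1/2}BD^{-1/2},\quad\Sigma=\Sigma(s,t)=S_{2L,L}(\tilde A,\tilde B).$$
Then $\tilde A,\tilde B$ are positive contractions, $\Sigma$ is Hermitian and $\|\Sigma\|_\infty\leq C$. The next lemma is a form of Glaeser's bound \cite{gla} for the gradient of a nonnegative function.

\begin{lemma}\label{grad}
We have $\|\Sigma\|_2^2\leq C\tr\Sigma$.
\end{lemma}

\begin{proof}
Let $Z$ be Hermitian with $\|Z\|_\infty\leq1$. Multiply $\tilde A$ and $\tilde B$ on both sides by $(1+Z)^{1/2}$ and apply Theorem \ref{stahl}. This gives
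$$0\leq\tr S_{2L,L}\big((1+Z)\tilde A,(1+Z)\tilde B\big)\leq\tr\Sigma+2L\tr Z\Sigma+C\|Z\|_2^2 ,$$
since every term with at least two factors $Z$ is bounded by $\|Z\|_2^2$. Take $Z=-\delta\Sigma$ with a small constant $\delta>0$.
\end{proof}

\begin{lemma}\label{scales}
With integrals over $(0,\infty)^2$ and a constant $c>0$ depending only on $n,k$,
$$1=L^2\iint D^{-1/2}\Sigma D^{-1/2}\,\frac{ds\,dt}{st},\qquad T=c\iint s^{-n}t^{-k}\tr\Sigma\,\frac{ds\,dt}{st}.$$
\end{lemma}

\begin{proof}
Expand the inverse and the logarithm of the determinant of $D^{1/2}(1-\sigma\tilde A-\tau\tilde B)D^{1/2}$, and compare coefficients of $\sigma^L\tau^L$. We get
$$\frac{(st)^L}{L!^2}\partial_s^L\partial_t^LD^{-1}=D^{-1/2}\Sigma D^{-1/2},\qquad\frac{(st)^L}{L!^2}\partial_s^L\partial_t^L\log\det D=-\frac{\tr\Sigma}{2L}.$$
At $s=t=0$ we have $D^{-1}=1$ and $\partial_s^n\partial_t^k\log\det D=(-1)^{m+1}n!\,k!\,T/m$. Now apply
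$$\varphi^{(j)}(0)=\frac{(-1)^{L-j}}{(L-j-1)!}\int_0^\infty s^{L-j-1}\varphi^{(L)}(s)\,ds$$
in both variables. As $A,B$ are positive definite, the derivatives of order $l$ of $D^{-1}$ are $O((1+s+t)^{-l-1})$, and those of $\log\det D$ are $O((1+s+t)^{-l})$ for $l\geq1$. So the integrals converge absolutely and there are no boundary terms at infinity.
\end{proof}

\begin{lemma}
We have $\cN\leq CT$.
\end{lemma}

\begin{proof}
Put $\theta=n/2J$ and $\kappa=k/2J$. Both are less than $1/2$, and $E_1=A^\theta B^\kappa$. Let
$$\psi_\theta(x)=x^\theta(1+x)^{-1/2},\qquad H=(1+sA)^{1/2}D^{-1/2}\,\Sigma\,D^{-1/2}(1+tB)^{1/2}.$$
Since $1+sA\le D$ and $1+tB\leq D$, we have $\|H\|_p\leq\|\Sigma\|_p$. In the coordinates $s$ and $\lambda=s^{-\theta}t^{-\kappa}$, the first formula of Lemma \ref{scales} gives
$$E_1=\int_0^\infty K_\lambda\,d\lambda,\qquad K_\lambda=\frac{L^2}\kappa\int_0^\infty\psi_\theta(sA)\,H\,\psi_\kappa(tB)\,\frac{ds}s .$$
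For fixed $\lambda$, both $\int\psi_\theta(sA)^2\,ds/s$ and $\int\psi_\kappa(tB)^2\,ds/s$ are finite multiples of the identity, independent of $A,B,\lambda$. Also $\psi_\kappa\leq1$. By the Cauchy--Schwarz inequality,
$$\|K_\lambda\|_\infty\leq C_0,\qquad\|K_\lambda\|_2^2\leq C\int_0^\infty\|\Sigma\|_2^2\,\frac{ds}s ,$$
where $C_0$ depends only on $m$. Splitting the integral for $E_1$ at $\lambda=u$, we obtain
$$d(E_1,2C_0u)\leq Cu^{-2}\Big(\int_u^\infty\|K_\lambda\|_2\,d\lambda\Big)^2\leq Cu^{-3}\int_u^\infty\lambda^2\|K_\lambda\|_2^2\,d\lambda .$$
Integrate against $u^{2J-1}du$ and note that $\lambda^{2J}=s^{-n}t^{-k}$. Then
$$\cN\leq C\int_0^\infty\lambda^{2J}\|K_\lambda\|_2^2\,\frac{d\lambda}\lambda\leq C\iint s^{-n}t^{-k}\|\Sigma\|_2^2\,\frac{ds\,dt}{st}.$$
By Lemmas \ref{grad} and \ref{scales} the right side is at most $CT$.
\end{proof}

\section{Removing denominators}
We turn to Theorem \ref{rat} and assume that a rational representation exists. Substituting powers of $X$ and $Y$, we get an identity
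\begin{equation}\label{id}
\tr f=\sum_i\tr r_i^*r_i\qquad\text{for }f=S_{m,k}(X^{2\rho},Y^{2\rho'})
\end{equation}
and any positive integers $\rho,\rho'$. In this section we deduce polynomial inequalities from \eqref{id}. In the next one we show that they are contradictory.

Put $a=\rho n$ and $b=\rho'k$. From now on words have integer exponents, $X$ rises by $1/a$, $Y$ falls by $1/b$, and $z_s=X^{as}Y^{bs}$. A word is \textit{primitive} if it returns to its starting level and no proper initial subword does. A \textit{cycle} $\gamma$ is a cyclic word of size $2$ together with a vertical \textit{position} of its path. Its mirror image $\gamma^*$ has the reversed word and the opposite heights. The points between letters which lie at height $0$ cut $\gamma$ into primitive \textit{pieces}. A word of size $2$ denotes the cycle in which it starts at height $0$.

\begin{prop}\label{graph}
There are real numbers $\phi(\gamma)$, zero for all but finitely many cycles, with the following properties.
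\begin{enumerate}[\rm(a)]
\item For every cyclic word occurring in $f$, the sum of $\phi$ over its positions is $1$.
\item $\phi(\gamma^*)=\phi(\gamma)$, and $\phi(\gamma)=0$ if $\gamma$ has no pieces.
\item Take a finite graph whose oriented edges are labelled by primitive words, with adjoint labels for opposite orientations. Give each edge a real weight. Then
$$\sum_\omega\frac{\phi(\omega)}{\aut(\omega)}\,t^\omega\geq0 .$$
Here $\omega$ runs through the closed walks of size $2$ up to rotation, $\aut(\omega)$ counts the rotations fixing the walk, and $t^\omega$ is the product of the weights along it.
\end{enumerate}
\end{prop}

We first simplify the $r_i$. Give $X$ and $Y$ integer degrees, and call a rational expression \textit{graded} if only terms of equal degree are added in it. For every expression $r$, the function $r(\lambda^{\deg X}X,\lambda^{\deg Y}Y)$ has a Laurent expansion at $\lambda=0$ whose $j$-th coefficient is graded of degree $j$. This follows by induction on $r$: to invert a series, invert its first coefficient which is nonzero in the free skew field. Only finitely many elements are inverted. So the expansions hold for generic matrices of every size divisible by some $N_0$, and we consider only these sizes.

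At Hermitian matrices the lowest terms of the squares in \eqref{id} cannot cancel. We may thus replace each $r_i$ by its coefficient of half the degree of $f$. Do this first for the degrees $(1,1)$ and then for the degrees $(2b,-2a)$, which we keep. Now each $r_i$ is graded of degree $0$, and as a function it is homogeneous of degree $a+b$. By Zariski density \eqref{id} holds for generic complex matrices, with $r_i^*$ read as the formal adjoint.

Take $N\times N$ matrix variables $\bx_j=(x_j,y_j)$, $j\in\mathbb Z$. For graded expressions define $r[j]$ linearly by $1[j]=1$ and
$$X[j]=x_{j+b},\quad Y[j]=y_{j-a},\quad(rr')[j]=r[j]\,r'[j+\deg r],\quad r^{-1}[j]=r[j-\deg r]^{-1}.$$
These are defined at generic constant sequences. Hence
$$G_N=\sum_i\tr\,(r_i^*r_i)[0]$$
is a rational function of finitely many $\bx_j$, with a range of indices independent of $N$. It is additive under direct sums. Call a point \textit{Hermitian} if $\bx_{-j}=\bx_j^*$ for all $j$. At such points $r^*[j]=r[-j-\deg r]^*$, so $G_N\geq0$.

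For a sequence of period $L$, form the $L\times L$ block matrices with the blocks $X[j]$ at $(j,j+2b)$ and $Y[j]$ at $(j,j-2a)$. The value of $r$ at them has the blocks $r[j]$ at $(j,j+\deg r)$. So if $\theta$ denotes the shift of indices, \eqref{id} gives
\begin{equation}\label{shift}
\sum_{j\bmod L}\theta^jG_N=\sum_{j\bmod L}\tr f[j].
\end{equation}

\begin{lemma}\label{poly}
Every $G_N$ is a polynomial.
\end{lemma}

\begin{proof}
Since $G_N$ is real at Hermitian points, its reduced denominator involves $\bx_j$ if and only if it involves $\bx_{-j}$. Suppose that the lemma fails. Let $\ell\geq0$ be the largest index occurring in the denominator of any $G_N$, and take $L$ large. For $j\not\equiv0$, the denominator of $\theta^jG_N$ misses $\bx_\ell$ or $\bx_{-\ell}$. If $\ell=0$, this contradicts \eqref{shift}. So $\ell>0$, and \eqref{shift} shows that for every $N$
\begin{equation}\label{mixed}
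\partial_{\bx_\ell}^{\,\mu}\partial_{\bx_{-\ell}}^{\,\nu}G_N=0\qquad\text{whenever $|\mu|$ and $|\nu|$ are both large.}
\end{equation}

Choose $N$ for which $\bx_\ell$ occurs in the denominator. Fix generic Hermitian values $\sigma$ of the variables other than $\bx_{\pm\ell}$. As functions of these two variables, set
$$\chi(u,v)=G_N(\sigma;u,v),\qquad\Psi(U,V)=G_{2N}(\sigma\oplus\sigma;U,V).$$
By \eqref{mixed} and Taylor's formula at a regular point, $\Psi$ is the sum of two rational functions, one polynomial in $U$ and one polynomial in $V$. Its reduced denominator is therefore a product $d_1(U)d_2(V)$.

The group $SL_2(\C)$ acts on $2\times2$ block matrices by conjugation, written $\pi\cdot U$. It fixes $\sigma\oplus\sigma$, so $\Psi(\pi\cdot U,\pi\cdot V)=\Psi(U,V)$. As this group has no nontrivial characters, $d_1$ and $d_2$ are each invariant.

Choose a generic $u_0$ and a generic affine line $u(\zeta)$, parametrized so that $\chi(u(\zeta),u_0^*)$ has a pole at $\zeta=0$. Put $U(\zeta)=u(\zeta)\oplus u_0$ and $V(\xi)=U(\bar\xi)^*$. If $\pi_0\in SL_2(\C)$ exchanges the two summands, then
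\begin{equation}\label{swap}
\Psi(U(\zeta),\pi_0\cdot V(\xi))=\chi(u(\zeta),u_0^*)+\chi(u_0,u(\bar\xi)^*).
\end{equation}
For generic $\zeta,\xi$ our expressions are defined at this point, so $d_1(U(\zeta))d_2(V(\xi))$ is not identically zero. We thus have a Laurent expansion
$$\Psi(\pi\cdot U(\zeta),\pi'\cdot V(\xi))=\sum_{i,j}c_{ij}(\pi,\pi')\,\zeta^i\xi^j ,$$
with exponents bounded below and coefficients polynomial in $\pi,\pi'$. By \eqref{mixed}, $c_{ij}=0$ if $i$ and $j$ are both negative.

For $\pi'=(\pi^*)^{-1}$ and $\xi=\bar\zeta$ the left side is nonnegative. So its lowest homogeneous part is nonnegative on the circle $|\zeta|=1$. If this part had negative degree, it would contain no term with $i=j$. It would then have mean zero and vanish. Hence $c_{ij}(\pi,(\pi^*)^{-1})=0$ for $i+j<0$. These pairs are Zariski dense in $SL_2(\C)^2$, so also $c_{ij}(1,\pi_0)=0$ for $i+j<0$. This contradicts the pole in \eqref{swap}.
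\end{proof}

\begin{proof}[Proof of Proposition \ref{graph}]
View $X[j]$ and $Y[j]$ as arrows from $j$ to $j+2b$ and $j-2a$, and give the vertex $j$ the height $j/(2ab)$. Closed paths of length $\Delta=2a+2b$ in this quiver are cycles in our sense. The polynomial $G_N$ is homogeneous of degree $\Delta$ and invariant under a change of basis at each vertex. By the theorem of Le Bruyn and Procesi \cite{lp}, every such invariant is a polynomial in traces of closed paths.

Evaluate $G_{\Delta N}$ at the direct sum of $s$ copies of $\bx$ and $\Delta-s$ copies of $0$. The result is $sG_N(\bx)$ for $s=0,\dots,\Delta$. Comparing coefficients of $s$ gives
$$G_N=\sum_\gamma c(\gamma)\tr\gamma .$$
For $N\geq\Delta$ these traces are linearly independent, as one sees from matrix units. So the $c(\gamma)$ do not depend on $N$, and $c(\gamma^*)=\overline{c(\gamma)}$. Put $\phi(\gamma)=\aut(\gamma)\operatorname{Re}c(\gamma)/m$. At constant sequences $G_N=\tr f$, which gives (a).

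For (c), place the vertices of the graph at height $0$. Replace each oriented edge by its own directed path, spelling the label. Put the weight of an edge on the first arrow of one of its two paths and on the last arrow of the other, and give all other arrows weight $1$. Number the vertices at opposite heights so that mirror images correspond. The weighted adjacency matrices, padded with zeros, form a Hermitian point. At this point $G_N/m$ is the sum in (c).

If $\gamma$ has no pieces, do the same with disjoint copies of $\gamma$ and $\gamma^*$, putting a weight $t$ on one arrow and on its mirror image. Then $2\phi(\gamma)t\geq0$ for all real $t$, which proves (b).
\end{proof}

\section{The obstruction}
We test Proposition \ref{graph} on words with at most three runs of each letter, of the kind used for polynomial squares in \cite{hag,las,cdt}. There one only has to list the \textit{halvings} of a cyclic word, that is, the ways to cut it into two words of size $1$. Call a cycle \textit{balanced} if some halving lies at height $0$. We have the additional task of showing that $\phi$ vanishes at the unbalanced positions.

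Let $\gamma$ have pieces of sizes $s_i$, and apply Proposition \ref{graph}(c) to the polygon which they form. A closed walk of size $2$ either goes around once, or uses the $i$-th edge $2\mu_i$ times. In the second case $\sum\mu_is_i=1$ and the edges with $\mu_i>0$ form an arc. We call such a vector $\mu$ of nonnegative integers a \textit{folding}. We obtain an inequality
\begin{equation}\label{fold}
\kappa\prod_it_i+\sum_\mu\kappa_\mu t^{2\mu}\geq0\qquad\text{for all real }t,
\end{equation}
with $\kappa=2\phi(\gamma)$.

\begin{lemma}\label{crit}
In any inequality of the form \eqref{fold} we have $\kappa=0$, provided that there are an edge $e$ and numbers $\lambda_i\geq0$, $i\neq e$, as follows: every folding with $\kappa_\mu\ne0$ which contains $e$ has $\mu_e=1$ and $\sum\lambda_i\mu_i>\sum\lambda_i$.
\end{lemma}

\begin{proof}
Put $t_i=\eps^{\lambda_i}$ and $t_e=\pm\eps^{-\lambda}$, with $\lambda$ slightly larger than $\sum\lambda_i$. As $\eps\to0$ the sum over $\mu$ stays bounded, while $\prod t_i\to\pm\infty$.
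\end{proof}

In particular $\kappa=0$ if some edge lies in no folding. Below we specify only the nonzero $\lambda_i$.

\begin{lemma}\label{four}
If $\gamma$ is unbalanced and has at most four pieces, then $\phi(\gamma)=0$.
\end{lemma}

\begin{proof}
A piece of size greater than $1$ lies in no folding, so assume that all sizes are less than $1$. If there are three pieces, any two have total size greater than $1$, and the largest lies in no folding. If there are four, number them cyclically so that $s_1+s_2>1$ and $s_1+s_4>1$. If $s_1>1/2$, the first piece lies in no folding. Otherwise $s_2,s_4>1/2$. A folding containing the second piece then has the form $(0,1,\mu_3,0)$ with $\mu_3\geq2$, and we take $\lambda_3=1$.
\end{proof}

For $0<p,q<1$ let $v(p,q)$ be the word whose path runs through the heights $0$, $p$, $p+q-1$, $q$, $0$. Put $v=v(p,q)$ and $r=1-p-q$. The cyclic word $vv^*$ has rises $2p,1-p,1-p$ and falls $2q,1-q,1-q$, and its peaks have heights $p,q,r$. By mirror symmetry we only need to consider the positions obtained by lowering it by some $\eta>0$. More than four pieces can occur only if $\eta\leq\min(p,q,r)$. Suppose that $a=b$. If there are pieces at all, the path then meets height $0$ only between letters. So for such $\eta$ the pieces have, in cyclic order, the sizes
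\begin{equation}\label{six}
(s_1,\dots,s_6)=(p+\eta,\ p-\eta,\ r+\eta,\ q-\eta,\ q+\eta,\ r-\eta),
\end{equation}
where pieces of size $0$ are omitted.

\begin{lemma}\label{one}
Let $v=v(p,q)$, and suppose that the cyclic word $vv^*$ occurs in $f$.
\begin{enumerate}[\rm(i)]
\item We have $\phi(z_1z_1^*)=\phi(vz_1^*)=1$.
\item If $a=b$ and $\max(p,q)>1/2$, then $\phi(vv^*)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both cyclic words occur in $f$. Each has a rise and a fall longer than $1$. A halving must cut both, and is thereby determined. The other positions are thus unbalanced, and they have at most four pieces. Apply Lemma \ref{four} and Proposition \ref{graph}(a).

(ii) By symmetry let $p>1/2$. A halving must cut the rise $2p$ and bisect the fall $2q$, so it is unique. It remains to treat the positions \eqref{six}. Here $s_1+s_2>1$ and $s_1+s_6+s_5>1$, while $s_1+s_6<1$. So a folding containing the first piece has $\mu_1=1$ and $\mu_6\geq2$. Take $\lambda_6=1$.
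\end{proof}

Let $P=1/n$ if $n$ is odd and $P=2/n$ if $n$ is even, and define $Q$ from $k$ in the same way. By symmetry we may assume $P\leq Q$. Since \eqref{list} fails, these are unit fractions with $Q\leq1/3$. Put
$$v_0=v(P,Q),\qquad v_1=v(1-2P,Q),\qquad v_2=v(P,1-2Q).$$
The numbers $nP$, $n(1-P)/2$, $kQ$ and $k(1-Q)/2$ are integers, so all three cyclic words $v_iv_i^*$ occur in $f$.

\begin{lemma}\label{three}
Let $a=b$ and $P\leq1/5$. If $P=Q$, then $\phi(v_0v_0^*)=1$. If $P<Q$, then $\phi(v_0v_0^*)+2\phi(v_1v_2^*)=1$.
\end{lemma}

\begin{proof}
All runs of $v_0v_0^*$ are shorter than $1$, so each half in a halving meets at least four of them. Hence there are exactly three halvings, one for each pair of opposite runs. They lie at the heights $0$ and $\pm(Q-P)$, and give the cycles $v_0v_0^*$, $v_1v_2^*$ and $v_2v_1^*$. These coincide if $P=Q$.

It remains to show that $\phi$ vanishes at the positions \eqref{six} with $0<\eta\leq P$ and $\eta\neq Q-P$. If $s_3=1/2$, then $(P,Q,\eta)=(\frac15,\frac13,\frac1{30})$. The sizes are $\frac1{30}(7,5,15,9,11,13)$, and the fifth piece lies in no folding.

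Otherwise consider a folding containing the third piece. Since $3s_3>1$ and $2s_3+P-\eta>1$, it has $\mu_3=1$. Since $s_3+s_4+s_5>1$ and $s_3+s_2+s_1+s_6>1$, it has $\mu_5=\mu_6=0$. Thus
$$\mu_1(P+\eta)+\mu_2(P-\eta)+\mu_4(Q-\eta)=P+Q-\eta .$$

If $\eta>Q-P$, the right side is less than $s_1+s_2=2P$ and greater than $2s_4\geq2s_2$. So $\mu_1=0$ and $\mu_2+\mu_4\geq3$. Take $\lambda_2=\lambda_4=1$.

If $\eta<Q-P$, then $\mu_4\leq1$, so $\mu_1s_1+\mu_2s_2$ equals $P$ or exceeds $2P$. For $\eta=P$ this forces $\mu_1\geq2$, and we take $\lambda_1=1$. For $\eta<P$ we have $\mu_2\geq1$, because the folding is supported on an arc. It follows that $\mu_2\geq2$, or $\mu_2=1$ and $\mu_1\geq2$. Take $\lambda_1=1$ and $\lambda_2=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rat}]
The only pairs covered by the theorem with $P>1/5$ or $(P,Q)=(\frac16,\frac13)$ are $\{3,3\}$, $\{3,6\}$ and $\{3,12\}$. We treat them first.

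\smallskip
\textit{Case $k=3$ and $3\mid n$.} Take $\rho=\rho'=1$, $z=z_{1/3}$ and $v=zz^*z=v(\frac13,\frac13)$. Since $b=3$, all sizes are multiples of $1/3$. Every other position of $vv^*=(zz^*)^3$ therefore has no pieces, or three pieces of size $2/3$. So $\phi(vv^*)=1$ by Lemma \ref{four}. Take two parallel edges $z$ and $z_1$ with weights $1$ and $-1$. Proposition \ref{graph}(c) and Lemma \ref{one}(i) give $1-2+\frac13\geq0$, which is false.

\smallskip
In the remaining cases $P\leq1/5$ and $P+Q\neq1/2$. We take $\rho=k$ and $\rho'=n$, so that $a=b$. Note that $v_0=z_Pz_r^*z_Q$ with $r=1-P-Q\geq7/15$.

\smallskip
\textit{Case $P=Q$.} Here $v_1=z_rz_P^*z_P$ and $v_2=z_Pz_P^*z_r$. Take the path of three edges spelling $v_0$, with weights $1,t,1$. Add an edge $z_1$ parallel to $z_r$, with weight $-2t$. The sum in Proposition \ref{graph}(c) has degree at most $2$ in $t$, and the coefficient of $t^2$ is
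$$4\phi(z_1z_1^*)-4\phi(v_1z_1^*)-4\phi(v_2z_1^*)+\phi(v_0v_0^*)+\phi(v_1v_1^*)+\phi(v_2v_2^*).$$
By Lemmas \ref{one} and \ref{three} it equals $-1$, a contradiction.

\smallskip
\textit{Case $P<Q$.} First take the path of three edges spelling $v_0$. Since $r\neq1/2$, $2r+P>1$ and $3r>1$, a closed walk of size $2$ uses the middle edge at most twice. If it uses it twice, it uses the edge $z_Q$ at most twice, with equality only for the walk $v_0v_0^*$. So $\phi(v_0v_0^*)$ is the coefficient of the lexicographically largest possible monomial in a nonnegative polynomial. Hence $\phi(v_0v_0^*)\geq0$.

Next take the polygon $v_1v_2^*$ and add a chord $z_1$ from the start of $v_1$ to its end. Let $T_i$ be the product of the weights along $v_i$, and give the chord the weight $-(T_1+T_2)$. By Lemma \ref{one}(i), the walks through the chord contribute $-(T_1+T_2)^2$. We get an inequality \eqref{fold} with $\kappa=2\phi(v_1v_2^*)-2$. By Lemma \ref{one}(ii), the folding formed by $v_1$ has coefficient $0$ in it.

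We apply Lemma \ref{crit} to the first piece $e$ of $v_1$. If $Q>2P$, then $e=v_1$ lies in no other folding. If $Q\leq2P$, then $e$ has size $1-2P>1/2$. On one side it is followed by pieces of sizes $2P-Q$ (omitted if zero) and $Q$, which complete $v_1$. On the other side come pieces of sizes $P$ and $2Q-P$, whose total exceeds $2P$. So any other folding containing $e$ uses, besides $e$, only the pieces of sizes $P$ and $2P-Q$. Their multiplicities satisfy
$$\mu'P+\mu''(2P-Q)=2P .$$
As $2P-Q<P$, this implies $3\mu'+2\mu''\geq6$. Taking $\lambda'=3$ and $\lambda''=2$, we get $\phi(v_1v_2^*)=1$. Now Lemma \ref{three} gives $\phi(v_0v_0^*)=-1$, a contradiction.
\end{proof}

\section{Concluding Remarks}
\begin{enumerate}[(a)]
\item We have not tried to optimize the constants in Theorem \ref{main}. We also do not know whether the square $h^*h$ can always be omitted from the upper bound.

\item Up to the symmetry $k\leftrightarrow m-k$, Theorem \ref{rat} leaves open the pairs $(m,k)=(12,6)$, $(16,8)$ and $(18,6)$. For $(16,8)$ the words used here give no contradiction even for polynomial squares. For the other two, the unbalanced cycle $(z_{1/2}z_{1/6}^*)^3$ appears. H\"older's inequality bounds it by its foldings, so the method of Lemma \ref{crit} cannot exclude it.
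\end{enumerate}

\end{document}
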